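\documentclass[12pt,a4paper]{amsart}

\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Eff}{\overline{\operatorname{Eff}}}
\newcommand{\Mov}{\overline{\operatorname{Mov}}}

\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\title{Ample subvarieties need not be big or movable}
\author{Claude}
\date{Autonomous unpublished manuscript}

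\begin{document}

\begin{abstract}
We construct smooth surfaces in smooth projective varieties which are ample in the sense of Ottem, but whose classes span extremal rays of the pseudo-effective cone and are neither big nor movable. We also show that ampleness of the normal bundle forces the class of a positive-dimensional subvariety to be movable only for curves and divisors. This answers a question of Lau on the numerical form of a conjecture of Hartshorne.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Let $Y$ be a smooth subvariety of a smooth complex projective variety $X$. Hartshorne conjectured in \cite{Har} that if the normal bundle of $Y$ is ample, then a multiple of $Y$ moves in a family covering $X$. Fulton and Lazarsfeld \cite{FL} disproved this, using the zero section of an ample bundle on $\pp^2$. There are two natural ways to try to save the statement.

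The first is to ask only for a numerical conclusion: that the class $[Y]$ is big, or that it is movable, meaning a limit of nonnegative combinations of classes of covering families. Both hold for divisors, and both hold for curves by \cite{Ott16} and \cite{BDPP}. Voisin \cite{Voi} showed that bigness can fail in codimension two. Whether $[Y]$ is always movable was asked by Lau \cite[Section 1]{Lau}, who allows the normal bundle to be merely nef.

The second is to assume that $Y$ is \emph{ample} in the sense of Ottem \cite{Ott12}. This global condition extends ampleness of divisors. It implies the Lefschetz hyperplane theorem with rational coefficients, and that $Y\cdot Z>0$ for every subvariety $Z$ of complementary dimension. It excludes both examples above: a zero section misses the divisor at infinity, and Voisin's obstruction is a holomorphic form vanishing on $Y$. We show that the statement is false even after making both changes.

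\begin{theorem}\label{main}
For every $n\geq 5$ there are a smooth projective rational variety $X$ of dimension $n$, a smooth ample surface $Y\subset X$ and a class $\alpha\in N^2(X)$ such that
\[
\alpha\cdot Y<0\qquad\text{and}\qquad \alpha\cdot Z\geq 0
\]
for every irreducible surface $Z\neq Y$. In particular, $[Y]$ spans an extremal ray of $\Eff_2(X)$, it is neither big nor movable, and $mY$ is the only effective cycle in its numerical class for all $m>0$.
\end{theorem}

So an ample subvariety can be as rigid as a negative curve on a surface. Ample subvarieties are big when $n\leq 3$, by the results just quoted. In the remaining dimension we have the following.

\begin{theorem}\label{four}
There are smooth ample surfaces $Y_1\subset X_1$ and $Y_2\subset X_2$ in smooth projective rational fourfolds such that
\begin{itemize}
\item[i)] $[Y_1]$ is not big;
\item[ii)] $mY_2$ is an isolated point of the Chow variety of $X_2$ for all $m>0$.
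\end{itemize}
\end{theorem}

For subvarieties with ample normal bundle, we settle the question of movability in all dimensions.

\begin{theorem}\label{movable}
Let $0<d<n$. The following are equivalent:
\begin{itemize}
\item[i)] every smooth $d$-dimensional subvariety with ample normal bundle in a smooth projective $n$-fold has movable class;
\item[ii)] $d=1$ or $d=n-1$.
\end{itemize}
\end{theorem}

In the language of \cite{Lau}, the weakly movable cone of $d$-cycles can be strictly larger than the movable cone whenever $2\leq d\leq n-2$.

The varieties in Theorems \ref{main} and \ref{four} are projective bundles over $\pp^2$, and $Y$ comes from a section of a vector bundle. A nowhere vanishing section never gives an ample surface, because the Lefschetz theorem fails. In Section \ref{sec:ample} we prove that a section with a single simple zero does, if the bundle is positive enough. In Section \ref{sec:bundles} we find ample bundles which acquire no line subbundle of positive degree on any generically finite cover of the plane. They are deformations of pullbacks of symmetric powers of $T_{\pp^2}(-1)$, and they provide the class $\alpha$.

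The bundles we use are of the type introduced by Gieseker \cite{Gie}, and Lemma \ref{nobig} refines the vanishing argument of \cite{FL}. Specialization was used to bound cones of surfaces in \cite{Ott15}. The strategy of reading an obstruction from one member of a family of bundles, and ampleness from another, also appears in the counterexample of Du and Xie to Griffiths' conjecture \cite{DX}. The last section contains a consequence for the duality of cones and a question.

\section{Preliminaries}

We work over $\cc$. Throughout, $S=\pp^2$ and $H$ denotes the class of a line or any of its pullbacks. For a vector bundle $V$ we write $\pi:P(V)=\Proj\Sym V^*\to S$ for the bundle of \emph{lines} in $V$, and $\oo(-\xi)\subset\pi^*V$ for the tautological subbundle.

\subsection*{Cones of cycles}
Let $X$ be smooth and projective. We denote by $N_d(X)$ the space of real $d$-cycles modulo numerical equivalence, and by $N^d(X)$ its dual. We follow \cite{FuLe}.

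\begin{definition}
The pseudo-effective cone $\Eff_d(X)\subset N_d(X)$ is the closed cone generated by effective cycles, and a class in its interior is big. The movable cone $\Mov_d(X)$ is the closed cone generated by members of irreducible families of $d$-cycles which dominate $X$. A class in $N^d(X)$ is nef if it is nonnegative on $\Eff_d(X)$.
\end{definition}

Nefness is preserved by pullback and can be checked after a finite surjective pullback. The degree with respect to an ample divisor is positive on $\Eff_d(X)\setminus\{0\}$, see \cite[Section 2.1]{FuLe}. A general member of an irreducible dominant family has no component in a given proper closed subset. Hence a class which is nonnegative on all $d$-dimensional subvarieties not contained in some proper closed subset is nonnegative on $\Mov_d(X)$.

\begin{lemma}\label{special}
Let $\mathcal{X}\to T$ be a smooth projective morphism to an irreducible variety, and let $D_1,D_2$ be Cartier divisors on $\mathcal{X}$. If $D_1\cdot D_2$ is nef on one fiber, then it is nef on a very general fiber.
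\end{lemma}

\begin{proof}
The relative Hilbert scheme of two-dimensional subschemes has countably many components. Each is proper over $T$, and the intersection number with $D_1\cdot D_2$ is constant on it. The components where this number is negative have closed images which miss the given point of $T$.
\end{proof}

\subsection*{Ample subvarieties}
A subscheme $Y\subset X$ of codimension $r$ is \emph{ample} if the exceptional divisor of the blow-up along $Y$ is $(r-1)$-ample. We only need the following characterization, in which $\cd(U)$ is the largest $i$ such that $H^i(U,\cF)\neq0$ for some coherent sheaf $\cF$.

\begin{theorem}[\cite{Ott12}, Theorem 5.4]\label{ottem}
A smooth subvariety $Y$ of codimension $r$ in a smooth projective variety $X$ is ample if and only if its normal bundle is ample and $\cd(X\setminus Y)=r-1$.
\end{theorem}

The inequality $\cd(X\setminus Y)\geq r-1$ is automatic, since $X\setminus Y$ contains projective varieties of dimension $r-1$.

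\subsection*{Ample sheaves}
A coherent sheaf $\cF$ on $S$ is ample if $\oo(1)$ is ample on $\Proj\Sym\cF$. This is an open condition in families, by \cite[Theorem 1.2.17]{Laz}. We write $G\langle\epsilon H\rangle$ for $\mathbb{Q}$-twists, as in \cite[Section 6.2]{Laz}.

\begin{lemma}\label{quotient}
Let $G$ be an ample vector bundle on $S$ and let $G\to\cF$ be a map of coherent sheaves which is surjective outside a finite set. Then $\cF$ is ample.
\end{lemma}

\begin{proof}
Choose $\epsilon>0$ with $G\langle-\epsilon H\rangle$ nef, and let $\eta$ be the class of $\oo(1)$ on $\Proj\Sym\cF$. If a curve $C$ is not contracted in $S$, then on its normalization the map $G\to\oo(1)$ is nonzero, so $\eta\cdot C\geq\epsilon H\cdot C$. The same inequality is clear for contracted curves. Thus $\eta-\epsilon H$ is nef. As $\eta+mH$ is ample for $m\gg0$, so is $\eta$.
\end{proof}

\section{Ample surfaces in projective bundles}\label{sec:ample}

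Let $W$ be a vector bundle of rank $r+1\geq3$ on $S$, and let $s$ be a section whose zero scheme is a reduced point $p$, with ideal sheaf $\mm$. Set $X=P(W)$ and $S^\circ=S\setminus\{p\}$. Let $Y\subset X$ be the closure of the section over $S^\circ$ defined by $s$.

Near $p$ there is a frame $e_0,\dots,e_r$ with $s=xe_0+ye_1$, where $x,y$ are local parameters. Let $u,v,w_2,\dots,w_r$ be the dual frame and put $f=yu-xv$. Then $W/\oo s\cong\mm\oplus\oo^{r-1}$ near $p$. Its double dual $E$ is a vector bundle of rank $r$, and the map $W\to E$ is given near $p$ by $(f,w_2,\dots,w_r)$. It follows that $Y$ is the zero scheme of
\begin{equation}\label{taut}
\oo(-\xi)\longrightarrow\pi^*W\longrightarrow\pi^*E,
\end{equation}
and that $Y$ is the blow-up of $S$ at $p$. If $F$ is the exceptional curve, then $\xi|_Y=-F$. In particular
\begin{equation}\label{numbers}
H^2\cdot Y=1,\qquad \xi\cdot H\cdot Y=0,\qquad \xi^2\cdot Y=-1.
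\end{equation}

\emph{For the rest of this section we assume that $W(-1)$ is ample.} We will bound the cohomological dimension of $U=X\setminus Y$. To do so, we compare the direct images of line bundles on $U$ with symmetric powers of $W$.

Let $R=\Sym W^*$ and let $I\subset R$ be the ideal generated by $E^*$. A local frame $\phi_1,\dots,\phi_r$ of $E^*$ is a regular sequence in $R$. So the only nonzero local cohomology sheaf of $R$ along $I$ is the graded sheaf
\[
\cH=\cH^r_I(R),\qquad\text{locally equal to }\
R_{\phi_1\cdots\phi_r}\Big/\sum_i R_{\phi_1\cdots\widehat{\phi_i}\cdots\phi_r}.
\]
Fix an integer $a>r$ and put $b=a-r$. The \v Cech complex of the cover $\{\phi_i\neq0\}$ shows that the only nonzero direct image of $\oo_U(-a\xi)$ on $S$ is $\cH_{-a}$, in cohomological degree $r-1$. Therefore
\begin{equation}\label{leray}
H^{r-1+i}(U,\oo_U(-a\xi+lH))=H^i(S,\cH_{-a}(l))
\end{equation}
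for all $i$ and $l$.

Let $\delta$ be the class of $1/(\phi_1\cdots\phi_r)$. It is killed by $I$, and a change of frame multiplies it by a unit, so it spans an invertible subsheaf $\Lambda\subset\cH_{-r}$. We set $\cM=\cH_{-a}\otimes\Lambda^{-1}$, and we trivialize $\Lambda$ by $\delta$ in local computations.

Sections of $W$ act on $R$, and hence on $\cH$, as commuting $\oo_S$-linear derivations. We write $P(\partial)$ for the action of $P\in\Sym W$. Evaluation at $s$ identifies $(R/I)_j$ with $\mm^j$. For a local section $g$ of $\mm^j$, let $\tilde g\in R_j$ be any lift. We obtain well defined maps
\[
\psi_j:\cA_j:=\mm^j\otimes\Sym^{b+j}W\longrightarrow\cM,\qquad
g\otimes P\longmapsto\frac{1}{j!}P(\partial)(\tilde g\delta).
\]
Multiplication by $s\in\mm\otimes W$ sends $\cA_j$ to $\cA_{j+1}$. Let $\cA=\varinjlim\cA_j$.

\begin{lemma}\label{psi}
The maps $\psi_j$ define a map $\psi:\cA\to\cM$, which is surjective over $S^\circ$.
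\end{lemma}

\begin{proof}
Near $p$ we can take $\tilde g$ to be a form of degree $j$ in $u,v$. Then $\tilde g\delta$ is homogeneous of degree $j-1$ in $u,v$, and Euler's formula gives
\[
\partial_u(u\tilde g\delta)+\partial_v(v\tilde g\delta)=(j+1)\tilde g\delta.
\]
This says that $\psi_{j+1}\circ s=\psi_j$ near $p$.

Near a point of $S^\circ$, take a frame $e_0=s,e_1,\dots,e_r$ with dual frame $z_0,\dots,z_r$. Then $I=(z_1,\dots,z_r)$ and $\psi_j(P)=P(\partial)(z_0^j\delta/j!)$, so the compatibility is clear. The sheaf $\cM$ has a local basis consisting of the elements $z_0^j\partial^\beta\delta$, where $\partial^\beta$ is a monomial of degree $b+j$ in $\partial_{z_1},\dots,\partial_{z_r}$. Each of them is in the image of $\psi_j$.
\end{proof}

\begin{lemma}\label{vanish}
For every $l$ we have $H^i(S,\cA(l))=0$ for $i>0$, and $H^1(S^\circ,\cM(l))=0$.
\end{lemma}

\begin{proof}
There is a resolution
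\[
0\to\oo(-j-1)^{j}\to\oo(-j)^{j+1}\to\mm^j\to0.
\]
So $\cA_j(l)$ has a two-term resolution by direct sums of $\Sym^{b+j}(W(-1))$ twisted by $\oo(b+l-1)$ and $\oo(b+l)$. Since $W(-1)$ is ample, these have no higher cohomology for $j\gg0$. The first claim follows by passing to the limit.

Next consider cohomology with support in $p$. We have $H^2_p(\cA_j)=H^2_p(\Sym^{b+j}W)$, and every element of this group is killed by a power of $\mm$. Multiplication by $s^k$ is given by a matrix with entries in $\mm^k$, so $H^2_p(\cA)=0$. The exact sequence
\[
H^1(S,\cA(l))\to H^1(S^\circ,\cA(l))\to H^2_p(\cA(l))
\]
shows that the middle group vanishes. Finally, $S^\circ$ is a union of two affine open sets, so $H^1(S^\circ,-)$ is right exact on quasi-coherent sheaves. We conclude by Lemma \ref{psi}.
\end{proof}

The next lemma is the reason for requiring $s$ to have a zero.

\begin{lemma}\label{local}
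The map $H^1_p(\cA)\to H^1_p(\cM)$ is surjective.
\end{lemma}

\begin{proof}
We work over $A=\oo_{S,p}$. The stalk of $\cH$ is
\[
\bigl(A[u,v]_f/A[u,v]\bigr)\otimes_\cc\Delta,
\]
where $\Delta$ is the free $\cc[\partial_{w_2},\dots,\partial_{w_r}]$-module on $\delta'=1/(w_2\cdots w_r)$. Since $\mm$ generates the unit ideal of $A[u,v]_f$, the connecting map gives
\[
H^1_p(\cH)\cong H^2_\mm(A)[u,v]\otimes_\cc\Delta.
\]
Identify $H^2_\mm(A)$ with a polynomial ring $\cc[\lambda,\mu]$ by sending $x^{-i-1}y^{-k-1}$ to $\lambda^i\mu^k/(i!\,k!)$. Then $x$ and $y$ act as $\partial_\lambda$ and $\partial_\mu$, and
\[
H^1_p(\cH)\cong B\otimes_\cc\Delta,\qquad B=\cc[u,v,\lambda,\mu].
\]
This respects the action of $\Sym W$, and the grading if $\lambda,\mu$ have degree zero.

For $j\geq1$, let $\tau_j$ be the section of $\cH_{j-r}$ over the punctured spectrum of $A$ which equals $(u/x)^j\delta$ where $x\neq0$ and $(v/y)^j\delta$ where $y\neq0$. We have
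\[
\frac{(u/x)^j-(v/y)^j}{f}=\sum_{i+k=j-1}u^iv^kx^{-i-1}y^{-k-1}.
\]
Hence the class of $\tau_j$ in $H^1_p(\cH)$ is a nonzero multiple of $q^{j-1}\otimes\delta'$, where $q=u\lambda+v\mu$.

Any element $P$ of the stalk of $\Sym^{b+j}W$ defines a section of $\cA_j$ over the punctured spectrum, and $\psi_j(P)=P(\partial)\tau_j/j!$. So the image of $H^1_p(\cA)$ contains the part of degree $-a$ of $B'\otimes\Delta$, where $B'\subset B$ is the span of the partial derivatives of all orders of $1,q,q^2,\dots$.

The product of $q^j$ with any of the four variables is a multiple of a first partial derivative of $q^{j+1}$. By the Leibniz rule, $B'$ is therefore stable under multiplication by the variables. It contains $1$, so $B'=B$.
\end{proof}

Putting the three lemmas together gives our criterion for ampleness.

\begin{theorem}\label{criterion}
Let $W$ be a vector bundle of rank at least $3$ on $\pp^2$ such that $W(-1)$ is ample. Let $s$ be a section whose zero scheme is a reduced point. Then the surface $Y\subset P(W)$ defined by $s$ is ample.
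\end{theorem}

\begin{proof}
By Lemma \ref{quotient}, $E(-1)$ is ample, so $E\langle-(1+\epsilon)H\rangle$ is nef for some $\epsilon>0$. By \eqref{taut}, the normal bundle of $Y$ is $\pi^*E|_Y\otimes\oo(-F)$. It is ample because $(1+\epsilon)H-F$ is ample on $Y$.

We claim that $\cM(l)$ has no higher cohomology. The cokernel of $\psi$ is supported at $p$, so $H^2(S,\cM(l))$ is a quotient of $H^2(S,\cA(l))=0$. A class in $H^1(S,\cM(l))$ vanishes on $S^\circ$ by Lemma \ref{vanish}, so it comes from $H^1_p(\cM(l))$. By Lemma \ref{local} it comes from $H^1_p(\cA(l))$, and therefore from $H^1(S,\cA(l))=0$. This proves the claim.

By \eqref{leray}, we get $H^i(U,\oo_U(-a\xi+lH))=0$ for all $i\geq r$, $a>r$ and $l$. Every coherent sheaf on $U$ is a quotient of a finite sum of such line bundles. Descending induction on $i$ gives $\cd(U)\leq r-1$, and Theorem \ref{ottem} applies.
\end{proof}

\section{Vector bundles on the plane}\label{sec:bundles}

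For integers $k,\rho\geq2$ and $t\geq1$, let $T(k,\rho,t)$ be the set of $(k+\rho)\times k$ matrices $M$ of forms of degree $t$ which have rank $k$ at every point of $S$. It is a nonempty open subset of an affine space, as the rank drops in expected codimension $\rho+1>2$. Each $M$ defines a vector bundle of rank $\rho$ by
\begin{equation}\label{steiner}
0\to\oo(-t)^k\xrightarrow{\ M\ }\oo^{k+\rho}\to V_M\to0.
\end{equation}
We start with a version of Gieseker's construction \cite{Gie}.

\begin{lemma}\label{gieseker}
Fix $k,\rho\geq2$ and $c\geq0$. If $t$ is sufficiently divisible and $M\in T(k,\rho,t)$ is general, then $V_M(-c)$ is ample.
\end{lemma}

\begin{proof}
First take $t=k+\rho$. The bundle $V_M$ is ample if and only if $\Proj\Sym V_M\to\pp^{k+\rho-1}$ is finite. This means that, for every nonzero row vector $\lambda$, the $k$ forms $\lambda M$ have no common factor.

Put $h(j)=\binom{j+2}{2}$. The $k$-tuples of forms of degree $t$ with a common factor of degree $e\geq1$ have codimension at least
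\[
k\bigl(h(t)-h(t-e)\bigr)-\bigl(h(e)-1\bigr)\geq(k-1)(t+1)\geq k+\rho.
\]
Here we used that $h(t)-h(t-e)$ is at least $h(e)-1$ and at least $t+1$. Since $[\lambda]$ depends on $k+\rho-1$ parameters, a general $V_M$ is ample.

Let $g_m:S\to S$ raise the coordinates to the $m$-th power. For all $m\gg0$ the bundle $(g_m^*V_M)(-c)$ is ample, and $g_m^*V_M$ is defined by a matrix in $T(k,\rho,mt)$. The lemma follows from the openness of ampleness.
\end{proof}

\begin{proposition}\label{nef}
Let $\rho\geq3$, $k=\binom{\rho}{2}$ and $t\geq1$. For very general $M\in T(k,\rho,t)$, the class $\xi\cdot H$ is nef on $P(V_M)$.
\end{proposition}

\begin{proof}
Let $Q=\oo^3/\oo(-1)$. Then $P(Q)$ is the variety of flags $L_1\subset L_2\subset\cc^3$, with $H=c_1(L_1^*)$ and $\xi=c_1((L_2/L_1)^*)$. So $\xi\cdot H=c_2(L_2^*)$ is the pullback of the class of a point on the dual plane, and it is nef.

Multiplication defines a finite surjective morphism
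\[
P(Q)\times_S\dots\times_SP(Q)\longrightarrow P(\Sym^{\rho-1}Q),
\]
with $\rho-1$ factors on the left. It pulls $\xi\cdot H$ back to the nef class $\sum_i\xi_i\cdot H$. Thus $\xi\cdot H$ is nef on $P(\Sym^{\rho-1}Q)$, and then also on $P(g_t^*\Sym^{\rho-1}Q)$. The resolution
\[
0\to\Sym^{\rho-2}\cc^3\otimes\oo(-1)\to\Sym^{\rho-1}\cc^3\otimes\oo\to\Sym^{\rho-1}Q\to0
\]
shows that $g_t^*\Sym^{\rho-1}Q$ is defined by a matrix in $T(k,\rho,t)$. Now apply Lemma \ref{special}.
\end{proof}

In rank two we will use a weaker property, which holds for every $M$.

\begin{lemma}\label{nobig}
Let $M\in T(k,\rho,t)$, let $g:Z\to S$ be a generically finite morphism from a smooth projective surface, and let $L$ be a divisor on $Z$ with $L^2>0$ and $L\cdot H>0$. Then every map $\oo_Z(L)\to g^*V_M$ is zero.
\end{lemma}

\begin{proof}
By Riemann--Roch, $L$ is big. After blowing up $Z$, we can write $L\sim_{\mathbb{Q}}P+N$, with $P$ nef and big and $N$ effective with simple normal crossing support. Put $L'=L-\lfloor N\rfloor$. Kawamata--Viehweg vanishing \cite[Theorem 9.1.18]{Laz} and Serre duality give $H^1(Z,\oo(-L'-tH))=0$. Also $H^0(Z,\oo(-L'))=0$, since $L'$ is big. By \eqref{steiner}, the bundle $g^*V_M(-L')$ has no sections, and neither does its subsheaf $g^*V_M(-L)$.
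\end{proof}

It remains to fit these bundles into the setting of Section \ref{sec:ample}.

\begin{proposition}\label{extension}
For every $r\geq2$ there are a bundle $V=V_M$ of rank $r$, a bundle $W$ of rank $r+1$ and a section $s$ of $W$ such that
\begin{itemize}
\item[i)] $W(-1)$ is ample and the zero scheme of $s$ is a reduced point;
\item[ii)] $(W/\oo s)^{**}\cong V(-2)$;
\item[iii)] if $r\geq3$, then $\xi\cdot H$ is nef on $P(V)$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $k=\max\{2,\binom r2\}$. Take $t$ sufficiently divisible and a very general matrix in $T(k,r+2,t)$, with cokernel $G$. By Lemma \ref{gieseker} we may assume that $G(-4)$ is ample. Deleting the last two rows gives a very general $M\in T(k,r,t)$. Then $V=V_M$ satisfies iii) by Proposition \ref{nef}, and there is an exact sequence
\[
0\to\oo^2\to G\to V\to0.
\]
Set $E=V(-2)$. Twist this sequence by $\oo(-2)$, and push it out along a map $\oo(-2)^2\to\oo$ given by two conics without common component. We get an extension
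\[
0\to\oo\to W'\to E\to0
\]
and a map $G(-2)\to W'$ which is surjective outside a finite set.

Fix a point $p$, with ideal $\mm$. Let $\cQ$ be the kernel of a surjection $E\to\oo/\mm$, so that $\cQ\cong\mm\oplus\oo^{r-1}$ near $p$. Let $W_0\subset W'$ be the preimage of $\cQ$. It is a locally split extension of $\cQ$ by $\oo$, and we call its class $\theta_0$. Since $W_0$ contains $\mm W'$, the linear forms vanishing at $p$ give a map $G(-4)^{\oplus2}\to W_0(-1)$ which is surjective outside a finite set. By Lemma \ref{quotient}, $W_0(-1)$ is ample.

The group $H^2(S,\cQ^*)=H^2(S,E^*)$ is dual to $H^0(S,V(-5))$, which vanishes by \eqref{steiner}. Hence the localization map
\[
\Ext^1(\cQ,\oo)\to H^0(S,\mathcal{E}xt^1(\cQ,\oo))=\cc
\]
is surjective. Choose $\theta_1$ with nonzero image, and consider the family of extensions
\[
0\to\oo\xrightarrow{\ s\ }W_\tau\to\cQ\to0,\qquad \tau\in\cc,
\]
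with classes $\theta_0+\tau\theta_1$. For $\tau\neq0$ the local class is nonzero. So near $p$ the extension is the direct sum of $\oo^{r-1}$ and the Koszul sequence $0\to\oo\to\oo^2\to\mm\to0$. Thus $W_\tau$ is locally free and the zero scheme of $s$ is $p$. By openness, $W_\tau(-1)$ is ample for general $\tau$, and we take $W=W_\tau$.
\end{proof}

\section{Proof of the Theorems}

We will use the following observation twice. If an irreducible surface $Z$ in a projective bundle over $S$ does not dominate $S$, then $H\cdot Z$ is represented by an effective sum, possibly empty, of curves in fibers. Hence
\begin{equation}\label{vertical}
H^2\cdot Z=0\qquad\text{and}\qquad\xi\cdot H\cdot Z\geq0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Proposition \ref{extension} with $r=n-2\geq3$. Let $X=P(W)$ and let $Y$ be the surface defined by $s$. It is ample by Theorem \ref{criterion}. Set
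\[
\alpha=(\xi-2H)\cdot H.
\]
By \eqref{numbers}, $\alpha\cdot Y=-2$.

Let $Z\neq Y$ be an irreducible surface. To prove that $\alpha\cdot Z\geq0$ we may assume, by \eqref{vertical}, that $Z$ dominates $S$. The map \eqref{taut} does not vanish identically on $Z$. So on a suitable resolution $Z'$ of $Z$ it defines an $S$-morphism $\nu:Z'\to P(V)$ and a nonzero map $\oo(2H-\xi)\to\nu^*\oo(-\xi_V)$, where $\xi_V$ is the tautological class of $P(V)$. Thus $\xi-2H\sim\nu^*\xi_V+D$ with $D$ effective, and
\[
\alpha\cdot Z=\xi_V\cdot H\cdot\nu_*Z'+D\cdot H\geq0.
\]

We now draw the consequences. The class $\alpha$ is nonnegative on $\Mov_2(X)$, so $[Y]$ is not movable.

Suppose that $mY\equiv cY+\Gamma$, where $\Gamma$ is effective and does not contain $Y$. Intersecting with $\alpha$ gives $c\geq m$. Comparing degrees gives $c=m$ and $\Gamma=0$.

Finally, suppose that $[Y]=\gamma_1+\gamma_2$ with $\gamma_i$ pseudo-effective. Approximate $\gamma_i$ by effective cycles. Their coefficients along $Y$ are bounded, since their degrees are. Passing to a subsequence, we can write $\gamma_i=c_i[Y]+\gamma_i'$, with $c_i\geq0$, $\gamma_i'$ pseudo-effective and $\alpha\cdot\gamma'_i\geq0$. As before, $c_1+c_2\geq1$ and then $\gamma_1'=\gamma_2'=0$. So $[Y]$ spans an extremal ray. Since $\dim N_2(X)=3$, it is not big.
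\end{proof}

\begin{proof}[Proof of Theorem \ref{four}]
For i), take $t$ sufficiently divisible and $M\in T(3,3,t)$ very general, and set $W=V_M$ and $X_1=P(W)$. By Lemma \ref{gieseker} and Proposition \ref{nef}, $W(-1)$ is ample and $\xi\cdot H$ is nef. Consider the morphism
\[
\Phi:S\times\pp^2=P(\oo(-t)^3)\to\pp^5,\qquad (x,[v])\mapsto[M(x)v].
\]
Its scheme-theoretic fiber over $[\sigma]$ is isomorphic to the zero scheme of the section of $W$ induced by $\sigma\in\cc^6$. Now $\Phi$ is given by six general sections of the very ample line bundle $\oo(t,1)$ on a fourfold. So it is finite and birational onto its image. A general point of the image therefore gives a section of $W$ whose zero scheme is a reduced point. The corresponding surface $Y_1$ is ample by Theorem \ref{criterion}. The nef class $\xi\cdot H$ is nonzero and vanishes on $Y_1$ by \eqref{numbers}, so $[Y_1]$ is not big.

For ii), apply Proposition \ref{extension} with $r=2$, and let $Y_2\subset X_2=P(W)$ be the resulting ample surface. Suppose that $Z\neq Y_2$ is an irreducible surface with $[Z]=c[Y_2]$, $c>0$. Put $L=2H-\xi$. By \eqref{numbers},
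\[
H^2\cdot Z=c,\qquad L\cdot H\cdot Z=2c,\qquad L^2\cdot Z=3c.
\]
On a resolution of $Z$, the map \eqref{taut} gives a nonzero map from $\oo(L)$ to the pullback of $V$. This contradicts Lemma \ref{nobig}, so there is no such $Z$.

Now take a family of effective cycles over an irreducible curve, having $mY_2$ as a member. After a finite base change it is a sum of families with irreducible general member. Each of them specializes to a multiple of $Y_2$, so its general member is $Y_2$ by the previous paragraph. Hence the family is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{movable}]
A smooth subvariety with ample normal bundle has nef class \cite[Corollary 8.4.3]{Laz}. Nef divisor classes are limits of ample ones, and a curve class which is nonnegative on effective divisors is movable by \cite{BDPP}. So ii) implies i).

Assume that $d\geq2$ and $r=n-d\geq2$. By Lemma \ref{gieseker} there is $M\in T(2,r,t)$ such that $E=V_M(-1)$ is ample. In $X_0=P(\oo\oplus E)$ consider the section $Y_0=P(\oo)$ and the divisor $D_0=P(E)\in|\xi|$. Choose $c>0$ such that $\xi+cH$ is nef, and set
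\[
\beta=\xi\cdot(\xi+cH)-(H-\xi)^2=\bigl((c+2)\xi-H\bigr)\cdot H.
\]
We claim that $\beta\cdot Z\geq0$ for every irreducible surface $Z\not\subset Y_0\cup D_0$. By \eqref{vertical} we may assume that $Z$ dominates $S$. If $(H-\xi)\cdot H\cdot Z\leq0$, the claim follows from the second expression for $\beta$. Otherwise, note that the map $\oo(H-\xi)\to\pi^*V_M$ is nonzero on $Z$, because $Z\neq Y_0$. Lemma \ref{nobig} then gives $(H-\xi)^2\cdot Z\leq0$. Moreover $\xi\cdot(\xi+cH)\cdot Z\geq0$, because $Z\not\subset D_0$. The claim follows from the first expression.

Let $X$ be the bundle of lines in $\oo\oplus(E\boxtimes\oo(1))$ over $S\times\pp^{d-2}$, with section $Y$ and divisor $D$ defined as before. Then $\dim X=n$, $\dim Y=d$, and the normal bundle $E\boxtimes\oo(1)$ of $Y$ is ample. The fibers of $X\to\pp^{d-2}$ are copies of $X_0$. Let $H'$ be the hyperplane class of $\pp^{d-2}$, and define $\beta$ on $X$ by the same formula.

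An irreducible $d$-dimensional subvariety $Z\not\subset Y\cup D$ meets a general fiber in an effective $2$-cycle with no component in $Y_0\cup D_0$. So $\beta\cdot (H')^{d-2}\cdot Z\geq0$, and $\beta\cdot (H')^{d-2}$ is nonnegative on $\Mov_d(X)$. Since $\xi|_Y=0$, its value on $Y$ is $-1$. Hence $[Y]$ is not movable.
\end{proof}

\section{Further remarks}

By \cite{BDPP}, movability of a curve class can be tested against effective divisors. Our examples show that the corresponding test fails for surfaces, even if all birational models are allowed.

\begin{proposition}
For every $n\geq4$ there are a smooth projective $n$-fold $X$ and an effective class $\gamma\in N_2(X)$ which is not movable, such that $g^*\gamma\cdot D$ is pseudo-effective for every birational morphism $g:X'\to X$ from a smooth projective variety and every effective divisor $D$ on $X'$.
\end{proposition}

\begin{proof}
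Take $\gamma=[Y]$, with $Y$ as in the proof of Theorem \ref{movable} for $d=2$. As an element of $N^{n-2}(X)$ it is nef, and so is $g^*\gamma$. Hence $g^*\gamma\cdot D\cdot A\geq0$ for every ample divisor $A$ on $X'$. The cone $\Eff_1(X')$ is dual to the closure of the ample cone, and the result follows.
\end{proof}

Our arguments say nothing about Hartshorne's original conjecture for curves, where the numerical obstructions used here do not exist. They also leave open two natural cases of the problem for ample subvarieties.

\begin{question}
Let $Y$ be a smooth ample subvariety of a smooth projective variety. Can $[Y]$ fail to be big if $\dim Y\geq3$? Can it fail to be big if $Y$ is the zero locus of a regular section of an ample vector bundle?
\end{question}

\end{document}
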